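\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal path models for quantum Whittaker vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Whittaker vector of a generic Verma module over $U_q(\g)$ as a weighted sum over lattice paths, for every symmetrizable Kac--Moody algebra $\g$, and we determine exactly how long the steps have to be. In finite type the vector depends on a Coxeter element $c$. The least possible bound on the height of a step is $\min_i\max_{\eta\in W\omega_i}\hgt(\eta-c\eta)$, and we give an explicit model attaining it. The bound is $1$ only for linearly oriented type $A$, the case treated by Di Francesco, Kedem and Turmunkh. For suitable $c$ it is at most $6$ in every finite type. In infinite type no bound exists.
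\end{abstract}

\maketitle

\section{Introduction}

A Whittaker vector is a common eigenvector, with nonzero eigenvalues, of the raising operators of a Lie algebra $\g$. Matrix elements between such vectors diagonalize the quantum Toda Hamiltonians \cite{Ko,Ko2}. For $U_q(\g)$ the raising operators must first be multiplied by suitable Cartan elements, and one then obtains eigenfunctions of the difference Toda Hamiltonians \cite{Et,Se}. In finite type, the essential part of this choice is an orientation of the Dynkin diagram, that is, a Coxeter element $c$.

Di Francesco, Kedem and Turmunkh \cite{DKT} expressed the Whittaker vector of a Verma module as a sum over paths in the positive root lattice, with simple roots as steps. For finite and affine Lie algebras, each vertex $\beta$ of a path contributes the inverse of
\begin{equation}\label{v}
v(\beta)=(\lambda+\rho|\beta)-\tfrac12(\beta|\beta).
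\end{equation}
A related construction in finite type is due to Goodman and Wallach \cite{GW}. For $U_q(\mathfrak{sl}_{r+1})$ with the linear orientation, \cite{DKT} gives a model with weights on the edges. The other quantum algebras were left open.

Gonin and Tsymbaliuk \cite[Section 5]{GT} treated all orientations in type $A$, using operators from the quantum loop algebra in place of the Chevalley generators. They remarked that a straightforward edge-weight model does not seem to exist for a general orientation. In other types, the Drinfeld Casimir element gives fermionic formulas for the scalar product of two Whittaker vectors \cite{FFJMM,GT}. There are also path expansions of the inverse Shapovalov form in terms of the universal $R$-matrix \cite{Mu}.

Let us describe our results. We allow a step $\gamma$ of a path to carry any combination of words of degree $\gamma$ in the lowering operators. The \emph{range} of a model is the largest height of its steps, so that the models of \cite{DKT} have range $1$. The parameters $q$ and $\lambda$ are generic.

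First, the Whittaker vector of any $U_q(\g)$ has a path model with vertex weights $1/(q^{2v(\beta)}-1)$ and steps of all heights (Theorem \ref{all}). This is a vector form of the Casimir argument of \cite{FFJMM}, and it serves as our starting point.

Our main result (Theorems \ref{finite} and \ref{main}) determines the least range of a model. In finite type it is exactly
\begin{equation}\label{Rc}
R(c)=\min_{i}\ \max_{\eta\in W\omega_i}\ \hgt(\eta-c\eta),
\end{equation}
and it is attained by a model with explicit weights. In infinite type there is no model of finite range. In affine type even matrix-valued edge weights do not suffice (Theorem \ref{matrix}), in contrast with the classical case.

It follows that an edge-weight model exists only for the linear orientations of type $A$. This confirms the remark of Gonin and Tsymbaliuk, and shows that the quantum theorem of \cite{DKT} cannot be extended in its original form. With the best choice of $c$, the least range is as follows (Corollary \ref{table}):
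\begin{equation}\label{tab}
\begin{array}{c|ccccccccc}
\g&A_r&B_r\ (r\ge3)&C_r\ (r\ge2)&D_r\ (r\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
\min_cR(c)&1&3&2&3&4&5&6&4&3
\end{array}
\end{equation}

The method rests on a first order difference equation, which we call flatness. In finite type we obtain solutions from traces over finite-dimensional modules. These are a version of the central elements of Drinfeld and Reshetikhin \cite{Dr,Re}, used for Toda Hamiltonians in \cite{Et,Se}. We compute the range of every linear combination of them. Conversely, we show that any model of finite range, however irregular its weights, produces a nonconstant flat solution, and we classify these solutions.

Section 2 fixes notation. Section 3 gives the model valid in all types. Section 4 constructs the models of bounded range. Section 5 proves that they are optimal, and Section 6 lists what remains open.

\section{Notations and definitions}

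\subsection{Roots and weights}
Let $\g$ be a Kac--Moody algebra with indecomposable symmetrizable Cartan matrix and linearly independent simple roots $\al_i\in\h^*$, $i\in I=\{1,\dots,r\}$. The invariant form satisfies $(\al_i|\al_i)=2d_i$ with $d_i\in\Z_{>0}$. We set $\al_i^\vee=\al_i/d_i$, and choose $\omega_i$, $\rho$ with $(\omega_i|\al_j^\vee)=\delta_{ij}$ and $(\rho|\al_j^\vee)=1$. The Weyl group $W$ has simple reflections $s_i$. The root lattice is $Q$, its positive cone is $Q_+$, and $\beta\ge\gamma$ means $\beta-\gamma\in Q_+$. For $\beta=\sum\beta_i\al_i$ we put $\hgt\beta=\sum\beta_i$.

Fix a transcendental number $q=e^\hbar$, and write
\[
q^x=e^{\hbar x},\qquad t=q^2,\qquad q_i=q^{d_i},\qquad t_i=t^{d_i}.
\]

\subsection{Verma modules and Whittaker vectors}
The algebra $U_q(\g)$ has generators $E_i,F_i,K_\nu$, where $K_\nu$ acts on weight $\eta$ by $q^{(\nu|\eta)}$. With $K_i=K_{\al_i}$ we have $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$, and the quantum Serre relations hold. Let $V_\lambda$ be the Verma module with highest weight vector $|\lambda\ra$. Throughout, $\lambda$ is \emph{generic}: the numbers $z_i=t^{-(\lambda|\al_i)}$ are algebraically independent over $\Q(q)$. Then $\lambda-\beta$ is generic for all $\beta\in Q$.

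\begin{defn}\label{whit}
Let $\mu_i\in\C^*$ and $\nu_i\in\h^*$, with $(\nu_i|\al_j)\in\Z$. A Whittaker vector is a series $w=\sum_{\beta\in Q_+}w_\beta$, with $w_\beta\in V_\lambda$ of weight $\lambda-\beta$, such that $w_0=|\lambda\ra$ and $E_iw=\mu_iK_{\nu_i}w$ for all $i$. We put $w_\beta=0$ for $\beta\notin Q_+$.
\end{defn}

Define a bilinear form on $Q$ by
\[
2\la\al_i,\al_j\ra=(\al_i|\al_j)+(\nu_i|\al_j)-(\nu_j|\al_i).
\]
Thus $\la\beta,\gamma\ra+\la\gamma,\beta\ra=(\beta|\gamma)$. On any module with weights in $\lambda-Q$, define operators on the space of weight $\lambda-\beta$ by
\begin{equation}\label{ef}
f_i=q^{\la\beta,\al_i\ra}F_i,\qquad
e_i=(q_i-q_i^{-1})\,q^{\la\al_i,\beta-\al_i\ra-(\lambda|\al_i)}E_i,\qquad \kappa_i=K_i^{-2}.
\end{equation}
On this space $\kappa_i$ is the scalar $\kappa_i(\beta)=z_it^{(\al_i|\beta)}$. Substitution gives
\begin{equation}\label{rel}
e_if_j=t^{\la\al_i,\al_j\ra}f_je_i+\delta_{ij}(1-\kappa_i).
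\end{equation}
For $x=e$ or $f$, $i\ne j$ and $n=1-(\al_j|\al_i^\vee)$, the Serre relations become
\begin{equation}\label{serre}
\sum_{k=0}^n(-1)^k\genfrac{[}{]}{0pt}{}{n}{k}_{q_i}
q^{k(\la\al_j,\al_i\ra-\la\al_i,\al_j\ra)}\,x_i^{n-k}x_jx_i^k=0.
\end{equation}

Let $A$ and $B$ be the $Q_+$-graded algebras generated by the $f_i$ and by the $e_i$ respectively, with relations \eqref{serre}. The algebra $A$ is the negative part of $U_q(\g)$ with each product $xy$ rescaled by $q^{\la\deg y,\deg x\ra}$. Hence $x\mapsto x|\lambda\ra$ identifies $A$ with $V_\lambda$. We write $\widehat A=\prod_\gamma A_\gamma$ and $A_{\le R}=\bigoplus_{\hgt\gamma\le R}A_\gamma$, and $x_\gamma$ for the component of $x$ in $A_\gamma$.

Let $\sigma_i$ and $\sigma_i'$ act on $A_\gamma$ by $t^{\la\al_i,\gamma\ra}$ and $t^{\la\gamma,\al_i\ra}$. There are linear maps $\partial_i,\partial_i'$ on $A$ with $\partial_if_j=\partial_i'f_j=\delta_{ij}$ and
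\[
\partial_i(xy)=\partial_i(x)y+\sigma_i(x)\partial_i(y),\qquad
\partial_i'(xy)=\partial_i'(x)\sigma_i'(y)+x\,\partial_i'(y).
\]
Only the scalars are killed by all the $\partial_i$. Up to a power of $q$ in each degree, these maps are Lusztig's ${}_ir$ and $r_i$, and the assertions are \cite[1.2.13, 1.2.15, 33.1.5]{Lu}. One checks on words that $\partial_i\partial_j'=\partial_j'\partial_i$.

Induction from \eqref{rel} gives, for $x\in A$, the operator identity
\begin{equation}\label{comm}
e_i\,x=\sigma_i(x)\,e_i+\partial_i(x)-\sigma_i(\partial_i'x)\,\kappa_i .
\end{equation}
In particular, $e_i$ acts on $V_{\lambda-\beta}\simeq A$ as
\[
e_i^{(\beta)}=\partial_i-\kappa_i(\beta)\,\sigma_i\partial_i'.
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item Only the scalars in $A$ are killed by all $e_i^{(\beta)}$, $i\in I$.
\item There are perfect pairings $\{\ ,\ \}:B_\gamma\times A_\gamma\to\C$ with $\{1,1\}=1$,
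\[
\{be_i,x\}=\{b,\partial_ix\},\qquad \{e_ib,x\}=\{b,\partial_i'x\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma>0$, the map $x\mapsto(e_i^{(\beta)}x)_i$ on $A_\gamma$ has a matrix over $\Q(q)[z_1,\dots,z_r]$. It is injective at $z=0$, hence for generic $\lambda$. This is (1).

Setting $z=0$ also shows that the $\partial_i$ satisfy \eqref{serre}. Put $\{b,x\}=b(\partial)x$. This has no kernel in $A_\gamma$, and $\dim B_\gamma=\dim A_\gamma$. The last identity holds because $\partial_i'$ commutes with every $\partial_j$ and agrees with $\partial_i$ on $A_{\al_i}$.
\end{proof}

\subsection{Normalization}
The form $s(\al_i,\al_j)=(\nu_i|\al_j)-\la\al_i,\al_j\ra$ is symmetric. Definition \ref{whit} reads $e_iw_{\beta+\al_i}=\mu_i'q^{-s(\al_i,\beta)}w_\beta$, where $\mu_i'=\mu_i(q_i-q_i^{-1})q^{(\nu_i-\al_i|\lambda)}$. After dividing $w_\beta$ by $q^{-s(\beta,\beta)/2}\prod_i(\mu_i'q^{s(\al_i,\al_i)/2})^{\beta_i}$, we may and do assume that
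\begin{equation}\label{norm}
e_iw=w\qquad(i\in I).
\end{equation}
By Lemma \ref{basic}(1), such a $w$ is unique. Each $w_\beta$ with $\beta\ge0$ is nonzero, since a word in the $e_i$ maps it to $w_0$.

If $w$ exists, then $e_i\mapsto1$ is a character $\chi$ of $B$. By the $q$-binomial theorem, the left side of \eqref{serre} at $x_i=x_j=1$ is $\prod_{m=0}^{n-1}(1-t^{-md_i-\la\al_i,\al_j\ra})$. So $\chi$ exists exactly when
\begin{equation}\label{adm}
\la\al_i,\al_j\ra\in\{0,-d_i,-2d_i,\dots,(\al_i|\al_j)\}\qquad(i\neq j).
\end{equation}
We assume this from now on. In finite type it is Sevostyanov's condition \cite{Se,GT}.

We say that the form is of \emph{Coxeter type} if $I$ can be numbered so that $\la\al_i,\al_j\ra=0$ for $i>j$. We then use this numbering and put $c=s_1s_2\cdots s_r$. Every $\g$ has such forms. In finite type all forms satisfying \eqref{adm} are of Coxeter type. Indeed, for adjacent nodes one of $\la\al_i,\al_j\ra$, $\la\al_j,\al_i\ra$ must vanish, and the diagram is a tree.

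\section{Whittaker vectors for quantum Kac--Moody algebras}

\subsection{Path models}
\begin{defn}
A \emph{path model} assigns to each pair $p<p'$ in $Q_+$ a weight $u(p,p')\in A_{p'-p}$. It is a model for $w$ if, for all $\beta\in Q_+$,
\[
w_\beta=\sum_{0=p_0<p_1<\dots<p_k=\beta}u(p_{k-1},p_k)\cdots u(p_0,p_1)\,|\lambda\ra .
\]
Its \emph{range} is the supremum of $\hgt(p'-p)$ over the pairs with $u(p,p')\ne0$.
\end{defn}

Expanding the weights in words gives a sum over paths with simple steps, cut into segments that carry scalar weights. Range $1$ means an edge-weight model in the sense of \cite{DKT}.

By splitting off the last step, we see that $w$ has a model of range at most $R$ if and only if
\begin{equation}\label{span}
w_\beta\in\sum_{0<\hgt\gamma\le R}A_\gamma\,w_{\beta-\gamma}\qquad\text{for all }\beta>0.
\end{equation}
This condition is not affected by rescaling the $w_\beta$, or by multiplying the $F_i$ by Cartan elements. It is a condition in $V_\lambda$, so a model may use the Serre relations freely.

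\subsection{Path model for Whittaker vectors}
Define $X\in\widehat A$ by $\{b,X_\gamma\}=\chi(b)$ for $b\in B_\gamma$. It does not depend on $\lambda$. By Lemma \ref{basic}, $\partial_iX=\partial_i'X=X$, and $X$ is determined by $X_0=1$ and $\partial_iX=X$.

Put $(n)_t=(1-t^n)/(1-t)$ and $(n)_t!=(1)_t\cdots(n)_t$. For a form of Coxeter type we have $\sigma_if_j=f_j$ for $j<i$, and $\partial_if_i^n=(n)_{t_i}f_i^{n-1}$. Therefore
\begin{equation}\label{X}
X_\gamma=\frac{f_1^{\gamma_1}f_2^{\gamma_2}\cdots f_r^{\gamma_r}}{(\gamma_1)_{t_1}!\,(\gamma_2)_{t_2}!\cdots(\gamma_r)_{t_r}!}\qquad\text{(Coxeter type)}.
\end{equation}
For any form, \eqref{comm} gives
\begin{equation}\label{eX}
(e_i-1)X=\sigma_i(X)(e_i-\kappa_i).
\end{equation}

Let $\theta(\beta)=t^{-v(\beta)}$, with $v$ as in \eqref{v}. Then $\theta(\beta+\al_i)=\kappa_i(\beta)\theta(\beta)$. The values $\theta(\beta)$, $\beta\in Q$, are pairwise distinct, since $\theta(\beta)$ is $\prod z_i^{\beta_i}$ times an integer power of $q$.

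\begin{thm}\label{all}
For every $\g$ and every form satisfying \eqref{adm}, the Whittaker vector exists and is given by
\begin{equation}\label{allf}
w_\beta=t^{v(\beta)}\sum_{0=p_0<\dots<p_k=\beta}\ \Bigl(\prod_{j=1}^k\frac1{t^{v(p_j)}-1}\Bigr)\,X_{p_k-p_{k-1}}\cdots X_{p_1-p_0}\,|\lambda\ra .
\end{equation}
\end{thm}
\begin{proof}
Let $\theta$ act on weight $\lambda-\beta$ by $\theta(\beta)$. The series $w$ defined by \eqref{allf} satisfies
\[
(1-\theta(\beta))w_\beta=\sum_{\gamma>0}X_\gamma\,\theta(\beta-\gamma)\,w_{\beta-\gamma},
\]
that is, $w=X\theta w$. From \eqref{eX} and $e_i\theta=\kappa_i\theta e_i$ we get
\[
(e_i-1)X\theta=\sigma_i(X)\kappa_i\theta\,(e_i-1).
\]
So $y=(e_i-1)w$ satisfies $y=\sigma_i(X)\kappa_i\theta y$. A nonzero component $y_\beta$ of least height would satisfy $y_\beta=\theta(\beta+\al_i)y_\beta$. This is impossible, since $\theta(\beta+\al_i)\ne\theta(0)=1$. Hence $y=0$.
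\end{proof}

\begin{remark}
In Coxeter type, multiply \eqref{allf} by $(t-1)^{\hgt\beta}$ and let $\hbar\to0$, with all $v(p)\neq0$ for $p>0$. Only the paths with simple steps survive, with weight $\prod_j1/v(p_j)$. This is the classical formula of \cite{DKT}.
\end{remark}

\subsection{The Whittaker function}
The map $f_i\mapsto1$ is a character of $A$, and so defines a dual Whittaker vector. Let $J_\beta$ be its value on $w_\beta$. In Coxeter type, $w=X\theta w$ gives
\[
J_\beta=\sum_{0\le\gamma\le\beta}\frac{t^{-v(\beta-\gamma)}}{\prod_i(\gamma_i)_{t_i}!}\,J_{\beta-\gamma}.
\]
Up to normalization, this is the fermionic recursion of \cite{FFJMM}.

\section{Path models of bounded range in finite type}

\subsection{Flat families}
In this subsection $\g$ is arbitrary. By a \emph{cone} we mean a set $\beta^0+Q_+$.

\begin{defn}
A function $D$ from $Q$, or from a cone, to $\widehat A$ is \emph{flat} if
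\begin{equation}\label{flat}
\sigma_iD(\beta+\al_i)=(1-e_i^{(\beta)})D(\beta)\qquad\text{for all }i,\beta .
\end{equation}
Its \emph{symbol} is the scalar function $P(\beta)=D_0(\beta)$. Its \emph{range} is the supremum of $\hgt\gamma$ over the $\gamma$ for which $D_\gamma$ is not identically zero.
\end{defn}

Constant scalars are flat, and so is $\theta(\beta)X$.

\begin{lemma}\label{eigen}
Let $D$ be flat on $Q$, with symbol $P$. Then
\begin{equation}\label{rec}
(P(0)-P(\beta))\,w_\beta=\sum_{\gamma>0}D_\gamma(\beta-\gamma)\,w_{\beta-\gamma}.
\end{equation}
Moreover, $D$ is given in terms of its symbol by
\begin{equation}\label{explicit}
D_\gamma(\beta)=\sum_{\beta=p_0<\dots<p_k=\beta+\gamma}\ \sum_{j=0}^k
\frac{P(p_j)\,\theta(p_0)\cdots\theta(p_{k-1})}{\prod_{l\ne j}(\theta(p_j)-\theta(p_l))}\;
X_{p_k-p_{k-1}}\cdots X_{p_1-p_0}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{comm} and \eqref{norm},
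\begin{equation}\label{act}
e_i(x\,w_\beta)=\sigma_i(x)\,w_{\beta-\al_i}+(e_i^{(\beta)}x)\,w_\beta\qquad(x\in A,\ \beta\in Q).
\end{equation}
So \eqref{flat} implies that $\sum_\beta D(\beta)w_\beta$ is fixed by every $e_i$. By uniqueness it equals $P(0)w$. This is \eqref{rec}.

Let $w^p\in\widehat A$ be the Whittaker vector of highest weight $\lambda-p$. Consider triangular matrices indexed by the finite set $\{p:\beta\le p\le\beta+\gamma\}$, with entries
\[
\mathsf D_{p',p}=D_{p'-p}(p),\qquad \mathsf X_{p',p}=\theta(p)X_{p'-p},\qquad \mathsf U_{p',p}=w^p_{p'-p}.
\]
The first part, applied to $\lambda-p$, gives $\mathsf D\mathsf U=\mathsf UP$ and $\mathsf X\mathsf U=\mathsf U\theta$, with $P$ and $\theta$ viewed as diagonal matrices. Since $\mathsf U$ is unitriangular, $\mathsf D=g(\mathsf X)$ for any polynomial $g$ with $g(\theta(p))=P(p)$ on this set.

Now \eqref{explicit} is the classical divided difference formula for a polynomial in a triangular matrix \cite{Da}. To check it for $g(x)=x^n$, expand $\mathsf X^n$ over chains. The diagonal factors sum to the complete symmetric polynomial $h_{n-k}(\theta(p_0),\dots,\theta(p_k))$, which is the divided difference of $x^n$.
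\end{proof}

\subsection{Traces}
For the rest of this section $\g$ has finite type. Let $L=L(\omega)$ be the irreducible module with dominant integral highest weight $\omega$. Define $e_i,f_i$ on $L$ by \eqref{ef} with $\omega$ in place of $\lambda$. Then $\kappa_i$ acts on the weight space $L_\eta$ by $t^{-(\eta|\al_i)}$. Define $G_\eta\in A$ and $D^\omega$ by
\begin{equation}\label{trace}
\{b,(G_\eta)_\gamma\}=\tr_{L_\eta}(b\,X_\gamma)\quad(b\in B_\gamma),\qquad
D^\omega(\beta)=\sum_\eta t^{(\eta|\lambda+\rho-\beta)}\,G_\eta .
\end{equation}

\begin{lemma}\label{traceflat}
The function $D^\omega$ is flat, with symbol $P^\omega(\beta)=\sum_\eta(\dim L_\eta)\,t^{(\eta|\lambda+\rho-\beta)}$.
\end{lemma}
\begin{proof}
The homogeneous components of \eqref{eX} are
\begin{equation}\label{eXh}
e_iX_{\gamma+\al_i}=t_i\,t^{\la\al_i,\gamma\ra}X_{\gamma+\al_i}e_i+X_\gamma\,(1-t^{\la\al_i,\gamma\ra}\kappa_i).
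\end{equation}
Multiply on the left by $b\in B_\gamma$ and take the trace over $L_\eta$. By cyclicity, the trace of $bX_{\gamma+\al_i}e_i$ on $L_\eta$ equals that of $e_ibX_{\gamma+\al_i}$ on $L_{\eta+\al_i}$. Lemma \ref{basic}(2) then gives
\[
\partial_iG_\eta=t_i\,\sigma_i\partial_i'G_{\eta+\al_i}+G_\eta-t^{-(\eta|\al_i)}\sigma_iG_\eta .
\]
Multiply by $\phi_\eta=t^{(\eta|\lambda+\rho-\beta)}$ and sum over the weight lattice. Since $t_i\phi_{\eta-\al_i}=\kappa_i(\beta)\phi_\eta$, the result is \eqref{flat}. The symbol is read off from $\gamma=0$.
\end{proof}

Put
\[
\ell(\eta)=\hgt(\eta-c\eta),\qquad R_c(\omega)=\max_{\eta\in W\omega}\ell(\eta).
\]
Let $\rho^\vee$ satisfy $(\al_i|\rho^\vee)=1$. Let $\xi=\rho^\vee-c^{-1}\rho^\vee$, and let $\xi_+$ be its dominant conjugate. Then $\ell(\eta)=(\eta|\xi)$ and $R_c(\omega)=(\omega|\xi_+)\ge0$. So $R_c$ is additive on dominant weights, and the number $R(c)$ of \eqref{Rc} is its minimum over the nonzero ones.

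\begin{lemma}\label{range}
The greatest height of a $\gamma$ with $X_\gamma L(\omega)\ne0$ is $R_c(\omega)$. A nonzero finite sum $\sum a_\omega D^\omega$, restricted to any cone, has range $\max\{R_c(\omega):a_\omega\ne0\}$.
\end{lemma}
\begin{proof}
We have $\eta-c\eta=\sum n_i\al_i$ with $n_i=(s_{i+1}\cdots s_r\eta|\al_i^\vee)$. Equivalently,
\[
d_in_i+\sum_{j>i}n_j(\al_i|\al_j)=(\eta|\al_i).
\]
Thus $\gamma=\eta-c\eta$ is the unique solution of
\begin{equation}\label{cox}
\la\al_i,\gamma\ra=(\eta|\al_i)\qquad(i\in I).
\end{equation}

Choose $\gamma$ of greatest height with $X_\gamma L\ne0$, and $\eta$ with $X_\gamma L_\eta\ne0$. Every $X_{\gamma+\al_i}$ kills $L$, so \eqref{eXh} forces \eqref{cox}. Hence $\hgt\gamma=\ell(\eta)$. This is at most $R_c(\omega)$, because $\eta$ lies in the convex hull of $W\omega$. Both upper bounds follow.

Next let $\eta$ maximize $\ell$ on $W\omega$. The root $\zeta_i=s_r\cdots s_{i+1}\al_i$ is positive, and $c\zeta_i=-s_1\cdots s_{i-1}\al_i$ is negative. So $\ell(\zeta_i)>0$. The reflection in $\zeta_i$ sends $\eta$ to $\eta-n_i\zeta_i$, so maximality gives $n_i\ge0$. Therefore $f_r^{n_r},\dots,f_1^{n_1}$ successively map the extremal lines
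\[
L_\eta\to L_{s_r\eta}\to\dots\to L_{c\eta}
\]
isomorphically, and $b=e_r^{n_r}\cdots e_1^{n_1}$ maps $L_{c\eta}$ isomorphically back. By \eqref{X}, $\tr_{L_\eta}(bX_\gamma)\neq0$ for $\gamma=\eta-c\eta$. This proves the first assertion, and shows that $G_\eta$ has a nonzero component of height $R_c(\omega)$.

Finally, let $\Pi$ be the convex hull of the orbits $W\omega$ with $a_\omega\ne0$. Choose a vertex $\eta$ of $\Pi$ at which $\ell$ is maximal. It lies in exactly one of these orbits, say $W\omega$, and it is not a weight of any other module in the sum. The coefficient of $t^{(\eta|\lambda+\rho-\beta)}$ in the sum is thus $a_\omega G_\eta$, which has a nonzero component of height $\ell(\eta)$. The functions $\beta\mapsto t^{-(\eta|\beta)}$ are linearly independent on any cone, so this component does not cancel.
\end{proof}

\begin{thm}\label{finite}
Let $\g$ be of finite type and $\omega\neq0$ a dominant integral weight. Then
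\begin{equation}\label{model}
u(p,p')=\frac{D^\omega_{p'-p}(p)}{P^\omega(0)-P^\omega(p')}
\end{equation}
is a path model for $w$, of range $R_c(\omega)$. Its numerators are given in words by \eqref{X} and \eqref{explicit}. For a suitable fundamental weight $\omega$ the range is $R(c)$.
\end{thm}
\begin{proof}
We have
\[
P^\omega(0)-P^\omega(\beta)=\sum_\eta(\dim L_\eta)\,t^{(\eta|\lambda+\rho)}\bigl(1-t^{-(\eta|\beta)}\bigr).
\]
After division by $t^{(\omega|\lambda+\rho)}$ this is a polynomial in the $z_i$ over $\Q(q)$, in which distinct $\eta$ give distinct monomials. It is nonzero for $\beta\ne0$, since the weights of $L$ span $\h^*$. Now apply Lemmas \ref{eigen}, \ref{traceflat} and \ref{range}.
\end{proof}

\subsection{Examples}
\begin{example}
For minuscule $\omega$ the numerators are particularly simple. Let $S\subset I$, put $\al_S=\sum_{i\in S}\al_i$, and let $E(S)$ be the set of pairs $i<j$ of adjacent nodes in $S$. A word using each letter of $S$ once depends only on the orientation it induces on $E(S)$. Let $f_{[S]}$ be the sum of these words, one for each orientation, with a factor $-1$ for each edge $i<j$ where $f_j$ stands to the left of $f_i$. Then
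\begin{equation}\label{minus}
G_\eta=\sum_S\ \frac{\prod_{i\in S}(1-t_i^{-1})}{\prod_{(i,j)\in E(S)}(1-t^{(\al_i|\al_j)})}\ f_{[S]},
\end{equation}
summed over the $S$ such that $(\eta|\al_i)=\la\al_i,\al_S\ra$ for all $i\in S$.

Indeed, $f_i^2L=0$, and these $S$ are exactly those with $X_{\al_S}L_\eta\ne0$. For a word joining $L_\eta$ and $L_{\eta-\al_S}$, the sum of $(\al_i|\al_j)$ over the letters $j$ preceding $i$ is determined by $\eta$ and $i$. On a forest these sums determine the orientation, as one sees by removing leaves. So the trace in \eqref{trace} is nonzero only when $b$ applies $e_i$ before $e_j$ for all $(i,j)\in E(S)$. It then equals $\prod_{i\in S}(1-t_i^{-1})$, by \eqref{rel}. On the other hand, $\{b,f_{[S]}\}$ is a product over edges. The factor is $1-t^{(\al_i|\al_j)}$ if $e_i$ is applied first, and $0$ otherwise.
\end{example}

\begin{example}
Take $C_2$, with $\al_1=\epsilon_1-\epsilon_2$, $\al_2=2\epsilon_2$, $d_1=1$, $d_2=2$ and $c=s_1s_2$. Write $y_k=t^{(\epsilon_k|\lambda+\rho-\beta)}$. Then $P^{\omega_1}(\beta)=y_1+y_2+y_2^{-1}+y_1^{-1}$, and \eqref{minus} gives
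\begin{align*}
D^{\omega_1}(\beta)=P^{\omega_1}(\beta)&+(1-t^{-1})(y_1+y_2^{-1})f_1+(1-t^{-2})\,y_2f_2\\
&+(1-t^{-1})\,y_2\,(f_1f_2-f_2f_1).
\end{align*}
The model \eqref{model} has two simple steps and one diagonal step. We show next that no model can do with simple steps alone.
\end{example}

\section{The minimal range}

Now $\g$ is again arbitrary, and the form is any one satisfying \eqref{adm}.

\subsection{From path models to flat families}
Fix $R$. For $\beta\in Q$, consider the space of relations
\[
N(\beta)=\Bigl\{u\in A_{\le R}:\ \sum_\gamma u_\gamma w_{\beta-\gamma}=0\Bigr\}.
\]

\begin{lemma}\label{hol}
The dimension of $N(\beta)$ does not increase with $\beta$. If $N(\beta)\neq0$ for all $\beta>0$, then on some cone there is a flat family of range at most $R$ which is not a constant scalar.
\end{lemma}
\begin{proof}
Apply $e_i$ to a relation. By \eqref{act}, the operator $T_i(\beta)$ on $A_{\le R}$ given by
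\[
(T_i(\beta)u)_\gamma=\sigma_iu_\gamma+e_i^{(\beta-\gamma-\al_i)}u_{\gamma+\al_i}
\]
maps $N(\beta)$ into $N(\beta-\al_i)$. This operator is $\sigma_i$ plus a term that lowers height, so it is invertible. This proves the first assertion.

Choose $\beta^0\in Q_+$ with $\dim N(\beta^0)$ minimal; this dimension is positive. Along every edge of the cone $\beta^0+Q_+$, the map $T_i$ is an isomorphism between the spaces $N$. Let $H$ be the transport around a closed loop in the cone based at $\beta^0$. The loop uses each direction equally often forwards and backwards, and the $\sigma_i$ commute. Hence $H-1$ lowers height.

Take $0\ne u\in N(\beta^0)$ whose top component has the least possible height. Then $(H-1)u\in N(\beta^0)$ must vanish, for every loop. So $u$ extends to nonzero elements $u(\beta)\in N(\beta)$ on the cone, with
\[
T_i(\beta)u(\beta)=u(\beta-\al_i)
\]
along every edge. Put $D_\gamma(\beta)=u(\beta+\gamma)_\gamma$. The last equation, taken at $\beta+\gamma+\al_i$ and in degree $\gamma$, is the degree $\gamma$ part of \eqref{flat}.

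Suppose $D$ were a constant scalar $a$. Deep inside the cone we would have $u(\beta)=a$, and so $aw_\beta=0$. This is impossible, since $u(\beta)$ and $w_\beta$ are both nonzero.
\end{proof}

\subsection{Classification of flat families}
In finite type, the next lemma is an analogue of the Whittaker model of the center \cite{Ko,Se}. Here nothing is assumed about the dependence on $\beta$.

\begin{lemma}\label{class}
Let $D$ be a flat family of finite range on a cone. If $\g$ has finite type, then $D$ is a linear combination of the $D^\omega$. Otherwise $D$ is a constant scalar.
\end{lemma}
\begin{proof}
A flat family is determined by its symbol. Indeed, suppose that $P=0$, and let $\gamma$ have least height with $D_\gamma\not\equiv0$. Then \eqref{flat} gives $e_i^{(\beta)}D_\gamma(\beta)=0$ for all $i$, contrary to Lemma \ref{basic}(1). So it suffices to identify $P$.

Let $R$ be the range of $D$. Fix $i$ and a point $\beta$ of the cone. The components of $D(\beta+k\al_i)$, $k\ge0$, with degree in $\Z\al_i$ form a flat family for $U_{q_i}(\mathfrak{sl}_2)$, with $\lambda$ replaced by $\lambda-\beta$. Such a family is determined by its value at $k=0$. Those of range at most $R$ therefore form a space of dimension at most $R+1$.

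By Lemma \ref{range}, the irreducible $U_{q_i}(\mathfrak{sl}_2)$-modules of dimensions $1,\dots,R+1$ give families of ranges $0,\dots,R$. These are thus a basis of that space. From their symbols we obtain
\begin{equation}\label{rank1}
P(\beta+k\al_i)=\sum_{|n|\le R}b_n(\beta)\,t_i^{-nk},\qquad
b_{-n}(\beta)=t^{-n(\al_i|\lambda+\rho-\beta)}\,b_n(\beta).
\end{equation}
Interpolating in one coordinate after another, we get a finite sum
\[
P(\beta)=\sum_{m\in\Z^I}a_m\,t^{-\sum_jd_jm_j\beta_j}.
\]
For $\gamma\in Q$ let $\bar\gamma\in\Z^I$ have coordinates $(\gamma|\al_j^\vee)$, and put $s_im=m-m_i\bar\al_i$. Comparing exponentials in the second equation of \eqref{rank1} gives
\begin{equation}\label{sym}
a_{s_im}=t^{-m_i(\al_i|\lambda+\rho)}\,a_m .
\end{equation}

In finite type, identify $m$ with the weight $\eta=\sum m_i\omega_i$. Then \eqref{sym} says that $a_\eta t^{-(\eta|\lambda+\rho)}$ is $W$-invariant. So $P$ is a linear combination of the $P^\omega$.

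Now let $\g$ be of infinite type, and suppose that $a_m\ne0$ for some $m\ne0$. Starting from $m$, repeatedly apply some $s_i$ for which the $i$th coordinate is positive. By \eqref{sym} we stay in the finite support of $a$. We never return to an earlier point, for that would give $t^{(\gamma|\lambda+\rho)}=1$ with $\gamma>0$, contrary to genericity. So we stop at a point $m^-=m-\bar\gamma_1$ with no positive coordinate, where $\gamma_1\in Q_+$.

In the same way we reach $m^+=m+\bar\gamma_2\neq0$ with no negative coordinate, where $\gamma_2\in Q_+$. Then $\gamma=\gamma_1+\gamma_2\in Q_+$ has $(\gamma|\al_j^\vee)\ge0$ for all $j$, with at least one strict inequality. For an indecomposable Cartan matrix, such a vector exists only in finite type \cite[Theorem 4.3]{Kac}. Hence $P$ is constant, and so is $D$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
If $\g$ has finite type, the least range of a path model for $w$ is $R(c)$. If $\g$ has infinite type, $w$ has no path model of finite range.
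\end{thm}
\begin{proof}
Suppose there is a model of range $R$. By \eqref{span}, $N(\beta)\ne0$ for all $\beta>0$. Lemma \ref{hol} gives a flat family of range at most $R$ which is not a constant scalar. By Lemma \ref{class}, $\g$ has finite type and this family is $\sum a_\omega D^\omega$. Since $D^0=1$, some $\omega\neq0$ has $a_\omega\ne0$. Lemma \ref{range} gives $R\ge R_c(\omega)\ge R(c)$. Theorem \ref{finite} gives a model of range $R(c)$.
\end{proof}

\subsection{Matrix weights in affine type}
There is a wider notion of locality. A \emph{matrix model} consists of complex $m\times m$ matrices $M_i(\beta)$, with $m$ fixed, and columns $y_\beta\in(V_\lambda)^m$ of weight $\lambda-\beta$, such that
\[
y_\beta=\sum_iM_i(\beta)\,f_i\,y_{\beta-\al_i}\qquad(\beta>0)
\]
and each $w_\beta$ is a linear combination of the entries of $y_\beta$. This includes models of finite range, as well as scalar weights that depend on a bounded number of previous steps.

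\begin{thm}\label{matrix}
If the Dynkin diagram of $\g$ contains an affine subdiagram, then $w$ has no matrix model.
\end{thm}
\begin{proof}
By restricting to the $\beta$ supported on the subdiagram, we may assume that $\g$ is affine. We adapt the counting argument which shows that a domain of subexponential growth is an Ore domain.

Suppose a matrix model exists, and put $n=2mr$. The number of positive roots of a given height, counted with multiplicity, is bounded. So $\dim A_{\le R}$ grows subexponentially, and we can fix $R$ with
\[
\dim A_{\le R+rn}<2\dim A_{\le R}.
\]
Let $\beta^0\in Q_+$, and let $\mathcal B$ be the box of points $\beta^0+\sum k_i\al_i$ with $0\le k_i<n$. Consider the entries of the $y_p$ for those $p\in\mathcal B$ with some $k_i=0$. There are at most $mrn^{r-1}=n^r/2$ of them. Every $w_\beta$ with $\beta\in\mathcal B$ is a combination of these entries with coefficients in $A_{\le rn}$.

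Hence the map $(u^\beta)\mapsto\sum_{\beta\in\mathcal B}u^\beta w_\beta$ on $(A_{\le R})^{\mathcal B}$ has rank at most $\frac12n^r\dim A_{\le R+rn}<n^r\dim A_{\le R}$. A homogeneous component of an element of its kernel shows that $N(\beta')\ne0$ for some $\beta'\ge\beta^0$. By monotonicity, $N(\beta^0)\ne0$. As $\beta^0$ was arbitrary, Lemmas \ref{hol} and \ref{class} give a contradiction.
\end{proof}

\subsection{Values of the minimal range}
Here the nodes are numbered as in Bourbaki \cite{Bo}, and $c$ is any product of the simple reflections, each taken once.

\begin{cor}\label{table}
The Whittaker vector has an edge-weight model if and only if $\g$ has type $A$ and the diagram is linearly oriented. In finite type, the minimum of $R(c)$ over all $c$ is given by \eqref{tab}.
\end{cor}
\begin{proof}
The number $R(c)$ is the smallest coefficient of $\xi_+$ in the basis of simple coroots. In the classical types we use the standard coordinates $\xi_k=\ell(\epsilon_k)$.

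\emph{Upper bounds.} For the linear orientations of $A_r$, the $\xi_k$ are $\pm(1,\dots,1,-r)$ in some order, so $R(c)=1$.

In the other types let $c=c_+c_-$ come from a bipartition $I=I_+\sqcup I_-$. Then
\[
c_-\xi=\sum_{i\in I_+}\al_i^\vee-\sum_{i\in I_-}\al_i^\vee.
\]
In types $B$, $C$, $D$ its coordinates have absolute values $(1,2,\dots,2,3)$, $(1,2,\dots,2)$ and $(1,2,\dots,2,3,0)$. So $R_c(\omega_1)=3,2,3$ respectively. In the exceptional types, applying simple reflections gives the following coefficients of $\xi_+$:
\begin{gather*}
E_6:(4,6,8,11,8,4),\qquad E_7:(6,9,12,17,13,9,5),\\
E_8:(10,15,20,30,24,18,12,6),\qquad F_4:(6,11,8,4),\qquad G_2:(3,5).
\end{gather*}

\emph{Lower bounds.} Let $J$ be a connected subdiagram and $c_J$ the corresponding subword of $c$. By the first assertion of Lemma \ref{range}, $R_c(\omega)\ge R_{c_J}(\omega')$ whenever the dominant weight $\omega'$ of $J$ is a weight of the restriction of $L(\omega)$. In particular $R(c)\ge R(c_J)$.

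A nonlinear orientation of $A_r$ contains a bipartite $A_3$. There $\xi_+$ has coordinates $(2,1,-1,-2)$, and so $R(c)\ge2$. In $G_2$ both Coxeter elements are bipartite.

In types $B$, $C$, $D$, one of $c^{\pm1}$ sends $\epsilon_1$ to $\epsilon_2$, so some $|\xi_k|$ equals $1$. The cycle of $c$ through $\epsilon_1$ reaches $-\epsilon_1$, so the $|\xi_k|$ along it sum to at least $2\hgt\epsilon_1$. This sum is at least $3$ for $C_2$, at least $5$ for $C_3$, and at least $6$ for $B_3$. We conclude that $R(c)\ge2$ for $C_2$, that $R_c(\omega_2)\ge4$ for $C_3$, and that $R(c)\ge3$ for $B_3$. This settles types $B$ and $C$. It also settles $F_4$, since each nontrivial module has the short roots of the subdiagram $C_3$ among its weights.

In $D_r$ there is one further cycle $\epsilon_k\mapsto-\epsilon_k$, so $\sum_j|\xi_j|\ge2(r-1)+2(r-k)$. For either half-spin weight $\omega$,
\[
R_c(\omega)\ge\tfrac12\sum_j|\xi_j|-\min_j|\xi_j|\ge r-1,
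\]
because the minimum is $0$ if $k=r$, and at most $1$ otherwise. By triality and the inequality $R_c(\omega_2)\ge R_c(\omega_1)$, we get $R(c)\ge3$ for $D_4$, and hence for all $D_r$.

Finally, the weights of a nontrivial $E_r$-module include all the roots or a minuscule orbit. Each of these orbits contains a weight which restricts to a half-spin weight of $D_{r-1}$. So $R(c)\ge r-2$. The first assertion of the corollary now follows from Theorem \ref{main}.
\end{proof}

\section{Summary and discussion}

For generic parameters, Theorem \ref{main} determines the least range of a path model for every Whittaker vector of every $U_q(\g)$. Classically the range is $1$ in all the cases of \cite{DKT}. After quantization it depends on the Coxeter element, and it is finite only in finite type. For linearly oriented type $A$ and a suitable choice of the vector representation or its dual, the denominator in \eqref{model} is $(q-q^{-1})^2$ times the function $v_q$ of \cite{DKT}.

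Three questions are not settled here. First, for forms that are not of Coxeter type, which occur only in infinite type, Theorem \ref{all} holds but we have no closed expression like \eqref{X} for the step weights $X_\gamma$. Second, we do not know whether a matrix model can exist for an indefinite diagram with no affine subdiagram; the proof of Theorem \ref{matrix} needs subexponential growth. Third, our lower bounds assume that $\lambda$ is generic, and we have not studied special highest weights such as those of critical level.

\end{document}
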